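\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cp}{\,\square\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{The smallest vertex-transitive graphs\\ with a given arc-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arc-type of a finite vertex-transitive graph of valency $d$ is a marked
partition of $d$, which records the sizes and the pairing of the orbits of a
vertex-stabiliser on the arcs at that vertex. Conder, Pisanski and \v{Z}itnik
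proved that for $d\ge3$ every marked partition is an arc-type. In this paper we
find how many vertices are needed. We show that if $L$ is the least common
multiple of the parts, then the partition is realised by a connected Cayley
graph of order $O(d^4L)$, while every vertex-transitive graph realising it has
order at least $L\exp(-O(\sqrt d\,\log\log d))$. It follows that the smallest
order is $\exp((1+o(1))\sqrt{d\log d}\,)$ in the worst case, and is
$\exp((\kappa+o(1))\sqrt d\,)$ for almost all arc-types, where
$\kappa\approx0.863$. When the parts are bounded, it is linear in $d$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Arc-transitive graphs, half-arc-transitive graphs and graphical regular
representations (GRRs) are all distinguished by the way in which the
automorphism group acts on arcs. Conder, Pisanski and \v{Z}itnik \cite{CPZ}
placed these classes in a common framework. Let $X$ be a finite
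vertex-transitive graph of valency $d$. Reversal of arcs pairs each orbit of
$\Aut(X)$ on arcs either with itself or with another orbit. Counting the arcs
of each orbit that leave a fixed vertex, we obtain a \emph{marked partition}
\begin{equation}\tag{$\dagger$}\label{arctype}
\Pi \ = \ n_1+\dots+n_t+(m_1+m_1)+\dots+(m_s+m_s)
\end{equation}
of $d$, in which the $n_i$ come from the self-paired orbits and each bracket
comes from a pair of distinct orbits. This is the \emph{arc-type} of $X$.

The main theorem of \cite{CPZ} says that every marked partition other than
$1+1$ and $(1+1)$ is an arc-type. Conder and Poznanovi\'c \cite{CP} strengthened
it by realising each of these partitions (apart from $1$) by infinitely many
connected Cayley graphs. Poto\v{c}nik and Spiga \cite{PS} related the problem
to a conjecture on regular covers with a prescribed automorphism group, and
Spiga \cite{Spiga} has recently shown that such covers exist in great
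generality.

These are existence theorems, and the graphs they provide can be very large.
For example, the graph of type $1+\dots+1$ in \cite{CPZ} is a Cartesian product
of about $d/3$ factors, so its order is at least exponential in $d$. This raises
the question of the smallest order $N(\Pi)$ of a vertex-transitive graph with
arc-type $\Pi$. Smallest examples are listed in \cite{CPZ} for most arc-types of
valency at most $4$, but we know of no earlier general estimate.

In this paper, we show that $N(\Pi)$ is governed by the least common multiple
$L=L(\Pi)$ of the \emph{parts} $n_i$ and $m_j$. Our main theorem gives an
absolute constant $C$ such that
$$
L\,e^{-C\sqrt d\,\log\log d}\ \le\ N(\Pi)\ \le\ C\,d^4L
$$
for every marked partition $\Pi$ of an integer $d\ge3$, and the upper bound is
met by a connected Cayley graph. Hence the largest value of $\log N(\Pi)$ for
given $d$ is asymptotic to $\sqrt{d\log d}$, as is the logarithm of the largest
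order of an element of $S_d$. We also find the asymptotic value of
$\log N(\Pi)$ for almost all $\Pi$, and we show that $\sqrt d$ cannot be
replaced by a smaller power of $d$ in the lower bound.

For the upper bound, we replace each vertex of a Cayley graph on a circle or
torus by a fibre whose size is close to $L$. The same fibre serves for all the
parts, and this is what keeps the order small. To exclude unwanted
automorphisms, we put each vertex at the barycentre of its neighbours. Such
placements are a known tool for finding the symmetries of periodic graphs
\cite{DO,KS}, and Spiga \cite{Spiga} also uses them together with short closed
walks to control the automorphisms of a finite cover.

The lower bound comes from a theorem on the subdegrees of an arbitrary
transitive group. It builds on the classical method of following a path through
orbitals of coprime valencies (see \cite{IP}), and it depends on the
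classification of finite simple groups.

Finally, we obtain the same bounds for edge-types.

\section{Preliminaries}
\label{sec:prelims}

Graphs are simple and undirected, and are finite unless they are Cayley graphs
of infinite groups. In $\Cay(G,S)$ we join $g$ to $gx$ for each $x\in S$, so
that $G$ acts by left multiplication. We write $N_{\rm C}(\Pi)$ for the smallest
order of a connected Cayley graph with arc-type $\Pi$. Clearly
$d<N(\Pi)\le N_{\rm C}(\Pi)$. Implied constants are absolute unless we say
otherwise.

The \emph{subdegrees} of a finite transitive permutation group $G$ are the
numbers $|G_u:G_{uv}|$, for points $u$ and $v$. Note that
$|G_u:G_{uv}|=|G_v:G_{uv}|$, and that the parts of the arc-type of $X$ are
subdegrees of $\Aut(X)$. We need the following known facts.

\begin{Theorem}\label{thm:groups}
\begin{itemize}
\item[{\rm (a)}] {\rm \cite{CNT}} The number of $n\le x$ for which some
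primitive group of degree $n$ does not contain $A_n$ is $2\pi(x)+O(\sqrt x\,)$,
where $\pi(x)$ counts the primes up to $x$.
\item[{\rm (b)}] {\rm \cite[Sections 3.5 and 7.7]{DM}} A transitive group of
prime degree $p$ contains $A_p$ or lies in ${\rm AGL}(1,p)$, unless
$p\in\{11,23\}$ or $p=(q^a-1)/(q-1)$ for a prime power $q$ and some $a\ge2$.
\item[{\rm (c)}] {\rm \cite{Maroti}} With four exceptions, a primitive group
$P$ of degree $b$ satisfies either $|P|\le b^{1+\log_2b}$, or
$A_m^{\,r}\le P\le S_m\wr S_r$ for some $m\ge2$ and $r\ge1$ with $m^r\le b$.
\item[{\rm (d)}] {\rm \cite[Theorem 5.2A]{DM}} If $3\le k\le m/4$, then every
subgroup of $A_m$ of index less than $\binom mk$ contains the pointwise
stabiliser of some $k$ points.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:numbers}
\begin{itemize}
\item[{\rm (a)}] {\rm \cite[Chapter 2]{HR}} Let $a_1,a_2,b_1,b_2$ be integers
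with $D=|a_1a_2(a_1b_2-a_2b_1)|\ne0$. Then an interval of length $J\ge2$
contains $O((D/\varphi(D))^2J/\log^2J)$ integers $j$ for which $a_1j+b_1$ and
$a_2j+b_2$ are both prime.
\item[{\rm (b)}] {\rm (Linnik, with the exponent of \cite{Xylouris})} The
least prime congruent to $1$ mod $k$ is $O(k^5)$.
\item[{\rm (c)}] {\rm \cite{Hildebrand} (see also \cite{Teravainen})} For every
$\nu>0$, the integers $n$ such that both $n$ and $n+1$ have a prime factor
greater than $n^{1-\nu}$ have positive lower density.
\item[{\rm (d)}] {\rm \cite{Landau}} The largest value $g(d)$ of the least
common multiple of the parts of a partition of $d$ satisfies
$\log g(d)\sim\sqrt{d\log d}$.
\end{itemize}
\end{Theorem}

\section{Cayley graphs from weighted generating sets}
\label{sec:construction}

In this section we describe a general construction, and give a test for finding
the arc-type of the resulting graph.

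Let $(E,\cO)$ be either $(\bR,\bZ)$ or $(\bC,\bZ[\omega])$, where
$\omega=e^{\pi i/3}$, and let $U$ be the group of units of $\cO$. Let $\Gamma$
be the group of all isometries $g\colon z\mapsto\eps z+b$ of $E$ with
$\eps\in U$ and $b\in\cO$, composed from right to left. We write $\eps(g)$ for
$\eps$, and we define
$$
\tau_b\colon z\mapsto z+b\qquad\hbox{and}\qquad\sigma_b\colon z\mapsto b-z.
$$
The $\tau_u$ with $u\in U$ are the \emph{unit translations}. They generate all
translations in $\Gamma$, and they are permuted by conjugation.

A \emph{weighted generating set} $(S,w)$ consists of a finite inverse-closed
generating set $S\subseteq\Gamma\setminus\{1\}$ and positive integers $w(x)$ for
$x\in S$, with $w(x^{-1})=w(x)$. Its \emph{type} is the marked partition with a
summand $w(x)$ for each involution $x\in S$, and a bracket $(w(x)+w(x))$ for
each pair $\{x,x^{-1}\}$ of non-involutions in $S$.

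We call $S$ \emph{$\rho$-bounded} if $\Gamma$ has a presentation on $S$ with
relators of length at most $\rho$, and every unit translation is a product of
at most $\rho$ elements of $S$. Suppose this holds, put $\ell=6\rho+2$, and take
$\mu\in\cO$ with
\begin{equation}\label{eq:mu}
|\mu|>\ell\,\max_{x\in S}|x(0)|.
\end{equation}
Let $T_\mu=\{\tau_b:b\in\mu\cO\}$ and $R=\Gamma/T_\mu$. A product of at most
$\ell$ elements of $S$ moves $0$ by less than $|\mu|$, so it lies in $T_\mu$
only if it is trivial. In particular, we may regard $S$ as a subset of
$R\setminus\{1\}$.

Next, write the least common multiple of the weights as $L=p_1\cdots p_k$, where
the $p_j$ are primes, not necessarily distinct. Define
$$
F=\bZ_{p_1+1}\times\dots\times\bZ_{p_k+1}
\qquad\hbox{and}\qquad L^+=|F|=(p_1+1)\cdots(p_k+1).
$$
For $x\in S$, let $J(x)$ consist of the first $a$ indices $j$ with $p_j=p$, for
each prime power $p^a$ that exactly divides $w(x)$. Every index lies in some
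$J(x)$, and exactly $w(x)$ elements of $F$ have support $J(x)$.

We define $X=X(S,w,\mu)$ to be the Cayley graph of $F\times R$ in which there is
an arc with \emph{label} $x$ from $(f,g)$ to $(f',gx)$ whenever $x\in S$ and
$f'-f$ has support $J(x)$. The group
$\Sigma=\prod_j\Sym(\bZ_{p_j+1})$ acts on $F$ coordinatewise, and so
$\Sigma\times R$ acts on $X$. The arcs with a given label $x$ form one orbit of
this group. Exactly $w(x)$ of them leave each vertex, and their reverses have
label $x^{-1}$.

\begin{Lemma}\label{lem:walks}
\begin{itemize}
\item[{\rm (a)}] If $f$ and $f'$ differ in just one coordinate, then $(f,g)$
and $(f',g)$ have a common neighbour.
\item[{\rm (b)}] For each $x\in S$, there is a walk from $(f,g)$ to $(f,gx)$
with labels $x,x^{-1},x$.
\end{itemize}
In particular, $X$ is connected.
\end{Lemma}
\begin{proof}
For (a), let $j$ be the coordinate, and choose $x$ with $j\in J(x)$. Since
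$p_j+1\ge3$, some $f''$ differs from each of $f$ and $f'$ exactly on $J(x)$.
Then $(f'',gx)$ is a common neighbour. For (b), let $e\in F$ have entry $1$ on
$J(x)$ and $0$ elsewhere. Then $-2e$ also has support $J(x)$, and we can take
the walk $(f,g)$, $(f+e,gx)$, $(f+2e,g)$, $(f,gx)$.
\end{proof}

A \emph{balance point} for $(S,w)$ is a point $z_0\in E$ such that the
\emph{displacements} $\delta_x=x(z_0)-z_0$ satisfy
$\sum_{x\in S}w(x)\delta_x=0$.

\begin{Theorem}\label{thm:test}
Let $z_0$ be a balance point for which the $\delta_x$ are distinct. Suppose that
the identity is the only $\bR$-linear isometry of $E$ that preserves each of the
sets
$$
\{\delta_x:x\in S\},\qquad Z=\{g(z_0)-z_0:g\in\Gamma\}
\qquad\hbox{and}\qquad\mu\cO.
$$
Then the arc-type of $X(S,w,\mu)$ is the type of $(S,w)$.
\end{Theorem}
\begin{proof}
Let $\cH$ be the space of all real functions $\eta$ on the arcs of $X$ that
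change sign under reversal, sum to zero over the arcs leaving each vertex, and
sum to zero along every closed walk of length at most $\ell$. This space is
invariant under $\Aut(X)$. Call $\eta$ a \emph{gradient} if
$\eta(u,v)=h(v)-h(u)$ for some function $h$ on the vertices. The only gradient
in $\cH$ is zero, because a harmonic function on a finite connected graph is
constant.

First, let $\eta\in\cH$, and let $\alpha$ be an automorphism that moves each
vertex a distance at most $3\rho$. Let $h(v)$ be the sum of $\eta$ along a
chosen shortest path from $v$ to $\alpha v$. For each arc $(u,v)$, the closed
walk through $u,v,\alpha v,\alpha u$ has length at most $\ell$, so
$$
\eta(\alpha u,\alpha v)-\eta(u,v)=h(v)-h(u).
$$
Thus $\eta\circ\alpha-\eta$ is a gradient in $\cH$, and therefore
$\eta\circ\alpha=\eta$. By Lemma~\ref{lem:walks}(a), this applies to the elements
of each direct factor of $\Sigma$. By Lemma~\ref{lem:walks}(b) it applies to
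each unit translation $\tau_u$, since $\tau_ug=g\tau_{u'}$ for some $u'\in U$.
Hence $\eta$ is invariant under $\Sigma$ and under all translations.

Next, we bound the dimension of $\cH$. For $g\in\Gamma$ and $x\in S$, let
$\bar\eta(g,x)$ be the common value of $\eta$ on the arcs with label $x$ that
start in $F\times\{gT_\mu\}$. This is a function on the arcs of
$\Cay(\Gamma,S)$. By Lemma~\ref{lem:walks}(b), its sum along a closed walk of
length at most $\rho$ equals the sum of $\eta$ along a closed walk of length at
most $3\rho$, and so is zero. As $S$ is $\rho$-bounded, $\bar\eta$ sums to zero
along all closed walks. Hence $\bar\eta(g,x)=h(gx)-h(g)$ for some
$h\colon\Gamma\to\bR$. By invariance under translations, the number
$\lambda_\eta(b)=h(\tau_bg)-h(g)$ does not depend on $g$, and
$\eta\mapsto\lambda_\eta$ is a linear map from $\cH$ to ${\rm Hom}(\cO,\bR)$. If
$\lambda_\eta=0$, then $h$ factors through $R$, so $\eta$ is a gradient and
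hence zero. Therefore $\dim\cH\le\dim_\bR E$.

Now define an $E$-valued function $\delta$ on the arcs of $X$, by giving the
value $\eps(g)\delta_x=gx(z_0)-g(z_0)$ to each arc with label $x$ that starts in
$F\times\{gT_\mu\}$. Its sum along a walk from there with labels
$x_1,\dots,x_n$ is $gx_1\cdots x_n(z_0)-g(z_0)$. For a closed walk with
$n\le\ell$ this is zero, by (\ref{eq:mu}). Since $z_0$ is a balance point, it
follows that $\lambda\circ\delta\in\cH$ for every $\bR$-linear map
$\lambda\colon E\to\bR$. Let $v_0$ be the identity vertex. The sums of $\delta$
along the walks from $v_0$ form the set $Z$, and by Lemma~\ref{lem:walks}(b) the
sums along the closed walks at $v_0$ form $\mu\cO$. In particular, the values of
$\delta$ span $E$, and so the functions $\lambda\circ\delta$ make up the whole
of $\cH$.

Consequently, for each $\alpha\in\Aut(X)$ there is a unique $\bR$-linear map
$M_\alpha$ on $E$ with $\delta\circ\alpha=M_\alpha\circ\delta$. These maps form
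a finite group, which therefore preserves some inner product. Taking
$\alpha\in R$ shows that this group contains multiplication by each element of
$U$. Hence the inner product is a multiple of the standard one, and every
$M_\alpha$ is an isometry.

Finally, if $\alpha$ fixes $v_0$, then $M_\alpha$ preserves the three given
sets, and so is the identity. As the $\delta_x$ are distinct, $\alpha$ preserves
the labels of the arcs leaving $v_0$. Thus $\Aut(X)$ has the same arc-orbits as
$\Sigma\times R$.
\end{proof}

\section{Families of small graphs}
\label{sec:families}

In this section we realise every marked partition (\ref{arctype}) of an integer
$d\ge3$. The first two lemmas cover all but three shapes of partition.

In both of them, $S$ is obtained from one of four fixed finite generating sets,
called its \emph{core}, by adjoining elements one at a time. Each new element
is either the inverse of an earlier one, or a product of at most three factors,
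each of which is an earlier element or a unit translation. A presentation on $S$
is given by a fixed finite presentation on the core, together with one relator
of bounded length defining each new element. Hence all these sets are
$\rho$-bounded for one absolute constant $\rho$, and so $\ell$ is an absolute
constant too.

\begin{Lemma}\label{lem:line}
If $t\ge3$, then $N_{\rm C}(\Pi)=O((t+s)L^+)$.
\end{Lemma}
\begin{proof}
Take $E=\bR$ and $I=\{0,1,\dots,t-2\}\cup\{t\}$, and let
$$
S=\{\sigma_c:c\in I\}\cup\{\tau_b,\tau_{-b}:t<b\le t+s\}.
$$
The core is $\{\sigma_0,\sigma_1\}$, and the other elements are obtained from
the relations $\sigma_{c+1}=\tau_1\sigma_c$, $\sigma_t=\tau_1^2\sigma_{t-2}$,
$\tau_{t+1}=\tau_1\sigma_t\sigma_0$ and $\tau_{b+1}=\tau_1\tau_b$. Assign weights
so that the type is $\Pi$, and put $\mu=\ell(t+s)+1$. Then (\ref{eq:mu}) holds,
and $X$ has order $2\mu L^+$.

Let $2z_0$ be the mean of the $c\in I$ with weights $w(\sigma_c)$. Then $z_0$ is
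a balance point, and $0<2z_0<t$. The displacements are the numbers $c-2z_0$,
which lie in $(-t,t)$, and the numbers $\pm b$, which do not. Hence they are
distinct. If they were permuted by $-1$, then $I$ would be symmetric about
$t/2$, which is false since $1\in I$ and $t-1\notin I$. Thus
Theorem~\ref{thm:test} applies.
\end{proof}

For $\Pi=1+1+1$, the generating set above is the one used for dihedral groups in
\cite{CPZ}. The next construction also extends an example from \cite{CPZ},
where elements of orders $6$ and $3$ are used to obtain the type $(1+1)+(1+1)$.

\begin{Lemma}\label{lem:plane}
If $t\le2$, $s\ge1$ and $t+s\ge2$, then $N_{\rm C}(\Pi)=O(sL^+)$.
\end{Lemma}
\begin{proof}
Take $E=\bC$, and let $\beta(z)=\omega^2z+1$ and $\gamma(z)=\omega z$. As the
core, take
$$
\{\beta^{\pm1},\gamma^{\pm1}\},\qquad\{\beta^{\pm1},\sigma_1\}
\qquad\hbox{or}\qquad\{\beta^{\pm1},\sigma_0,\sigma_1\},
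$$
according as $t=0$, $1$ or $2$. Each of these generates $\Gamma$, because
$\sigma_1\beta=\gamma^{-1}$ and $\beta\gamma^{-2}=\tau_1$. List the numbers
$b=j+k\omega$ with integers $j\ge1$ and $k\ge0$ in order of increasing $j+k$,
and adjoin the pairs $\tau_{\pm b}$ in turn until there are $s$ pairs of
non-involutions. Each $b$ is $1$, or is obtained by adding $1$ or $\omega$ to an
earlier one. Also $j+k\le\lceil\sqrt{2s}\,\rceil\le2\sqrt s$, and so
$|x(0)|\le2\sqrt s$ for all $x\in S$. Assign weights so that the type is $\Pi$,
and put $\mu=h+\omega$ with $h=\lceil2\ell\sqrt s\,\rceil$. Then (\ref{eq:mu})
holds, and $X$ has order $6(h^2+h+1)L^+=O(sL^+)$.

A rotation $x$ with centre $c_x$ has $\delta_x=(\eps(x)-1)(z_0-c_x)$, while the
displacements of $\tau_b$ and $\tau_{-b}$ cancel. Pairing $x$ with $x^{-1}$, we
see that the mean $z_0$ of the centres $c_x$, with the positive weights
$w(x)(1-{\rm Re}\,\eps(x))$, is a balance point. The centre of $\beta$ is
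$(1+\omega)/3$. There is at least one other centre, and all the others are real.
Hence $0<{\rm Im}\,z_0<\sqrt3/6$. The imaginary parts of the elements of $\cO$
are multiples of $\sqrt3/2$, so neither $2z_0$ nor $3z_0$ lies in $\cO$. For
$1\ne\eps\in U$ the number $1-\eps$ divides $2$ or $3$ in $\cO$, and therefore
\begin{equation}\label{eq:free}
(1-\eps)z_0\notin\cO\quad\hbox{whenever }1\ne\eps\in U.
\end{equation}
Thus $z_0$ has trivial stabiliser in $\Gamma$, and the $\delta_x$ are distinct.

Next, let $\cO'=\{b\in\bC:Z+b=Z\}$. We claim that $\cO'=\cO$. By
(\ref{eq:free}), the orbit $Z+z_0$ is the union of six distinct cosets
$\eps z_0+\cO$, which are permuted cyclically by $\omega$. Hence $\cO'/\cO$ is
an $\cO$-module that acts semiregularly on these cosets, and so its order
divides $6$. If the order were even, then $\omega$ would fix the unique element
of order $2$, contrary to $\omega^2-\omega+1=0$. Suppose the order is $3$. The
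two orbits of $\cO'/\cO$ on the cosets are permuted by $\omega$, so they are the
orbits of $\langle\omega^2\rangle$, and $(1-\omega^2)z_0\in\cO'$. But $\omega^2$
acts trivially on a group of order $3$, so $\cO$ contains
$(1-\omega^2)^2z_0=-3\omega^2z_0$, a contradiction. This proves the claim.

Now let $M$ be a linear isometry preserving $Z$ and $\mu\cO$. Then $M$ preserves
$\cO'=\cO$, so $M(z)=\eps z$ or $M(z)=\eps\bar z$, for some $\eps\in U$. The
second case requires $\mu/\bar\mu\in U$, which is impossible since
$0<\arg\mu<\pi/6$. In the first case $Z=\eps Z=Z+(1-\eps)z_0$, and so $\eps=1$
by the claim and (\ref{eq:free}). Thus Theorem~\ref{thm:test} applies.
\end{proof}

\begin{Lemma}\label{lem:few}
If $d\ge3$ and $\Pi$ has the form $n_1$, or $n_1+n_2$, or $(m+m)$, then
$N_{\rm C}(\Pi)=O(d^4L)$.
\end{Lemma}
\begin{proof}
For the first form take $K_{d+1}$. For the second we may assume $n_1\ge2$, and
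take $K_{n_1+1}\cp K_{n_2,n_2}$. Both factors are arc-transitive Cayley graphs,
and only the edges from the first factor lie in triangles, so the arc-type is
$n_1+n_2$.

For the third form, let $p$ be a prime divisor of $m$. Wang and Feng \cite{WF}
proved that if $p\ge5$ and $q$ is a prime congruent to $1$ mod $4p$, then there
is a half-arc-transitive Cayley graph of order $4q$ and valency $2p$. For $p=2$
and $p=3$, fix a half-arc-transitive Cayley graph of valency $2p$, which exists
by \cite{CP}. In each case, Theorem~\ref{thm:numbers}(b) shows that there is
such a graph $Y$ of order $O(p^5)$, and by passing to a component we may assume
that it is connected.

Now replace each vertex of $Y$ by $m/p$ independent vertices, and each edge by a
complete bipartite graph. This gives a connected edge-transitive Cayley graph
$Y'$ of valency $2m$ and order $O(p^4m)$. A vertex-transitive graph is
arc-transitive if and only if the graph obtained by identifying vertices with
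the same neighbours is arc-transitive. That quotient is the same for $Y$ and
$Y'$, and so $Y'$ has arc-type $(m+m)$.
\end{proof}

\section{Subdegrees of transitive groups}
\label{sec:subdegrees}

In this section we bound the degree of a transitive group from below, in terms
of the least common multiple of some of its subdegrees.

Let $Q$ be a sufficiently large real number, and put $K=\log Q$ and $y=Q/K$. We
call a prime \emph{large} if it exceeds $y$. An integer $n\le Q$ has at most one
large prime factor, counted with multiplicity. A positive integer is
\emph{gapped} if it has no prime factor in the interval $(K,y]$. An integer $n$
with $y<n\le Q$ is \emph{ordinary} if the following hold:
\begin{itemize}
\item[(O1)] neither $n-1$ nor $n-2$ has a large prime factor;
\item[(O2)] every divisor of $n-1$ or $n-2$ with no prime factor greater than
$K$ is at most $Q^{1/4}$;
\item[(O3)] every primitive group of degree $n$ contains $A_n$, except for the
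subgroups of ${\rm AGL}(1,n)$ when $n$ is prime.
\end{itemize}
A large prime $p\le Q$ is \emph{good} if all its multiples up to $Q$ are
ordinary.

\begin{Lemma}\label{lem:good}
All but $O(Q\log^2K/\log^2Q)$ of the large primes up to $Q$ are good.
\end{Lemma}
\begin{proof}
It is enough to give this bound for the number of integers $n\le Q$ that have a
large prime factor but are not ordinary.

For (O1) we use the sieve, in the manner of Erd\H{o}s and Pomerance \cite{EP}.
If (O1) fails, then $n=kp$ and $n-h=k'q$, where $p$ and $q$ are primes,
$h\in\{1,2\}$ and $k,k'<K$. Fix $h$, $k$ and $k'$. Then $e=\gcd(k,k')$ must
divide $h$, and the solutions have the form $(p,q)=(p_0+jk'/e,\,q_0+jk/e)$, with
$j$ in an interval of length $2Q/(kk')$. Theorem~\ref{thm:numbers}(a) applies
with $D$ dividing $2kk'$. Since $\sum_{k<K}k/\varphi(k)^2=O(\log K)$, the total
number of solutions is
$$
O\Bigl(\frac{Q}{\log^2Q}\sum_{k,k'<K}\frac{kk'}{\varphi(k)^2\varphi(k')^2}\Bigr)
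=O\Bigl(\frac{Q\log^2K}{\log^2Q}\Bigr).
$$

The number of $n$ failing (O2) is at most $2Q\sum1/e$, where $e$ runs over the
integers greater than $Q^{1/4}$ with no prime factor greater than $K$. This is
at most
$$
2Q^{7/8}\prod_{p\le K}(1-p^{-1/2})^{-1}=Q^{7/8}e^{O(\sqrt K)}=Q^{7/8+o(1)}.
$$

Finally, consider (O3). The integers $n\le Q$ for which $n$ or $n-1$ is prime
account for $2\pi(Q)+O(1)$ of the degrees in Theorem~\ref{thm:groups}(a), by way
of the groups ${\rm AGL}(1,n)$ and ${\rm PGL}(2,n-1)$. So only $O(\sqrt Q\,)$
other integers fail (O3). If $n-1$ is prime, then $n\le y+1$ or $n$ fails (O1).
By Theorem~\ref{thm:groups}(b), only $O(\sqrt Q\,)$ primes $n$ fail (O3), since
$a=2$ there forces $q$ to be a power of $2$.
\end{proof}

\begin{Lemma}\label{lem:binomial}
If $m$ is ordinary and $0<e<m-1$, then $\binom{m-1}{e}$ is not gapped.
\end{Lemma}
\begin{proof}
Suppose it is gapped. By (O1) and (O2) we can write $m-1=k_1u_1$ and
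$m-2=k_2u_2$, where $k_1,k_2\le Q^{1/4}$ and all prime factors of $u_1u_2$ lie
in $(K,y]$. The identities
$$
e\binom{m-1}{e}=(m-1)\binom{m-2}{e-1}
$$
and
$$
e(m-1-e)\binom{m-1}{e}=(m-1)(m-2)\binom{m-3}{e-1}
$$
show that $e=cu_1$ for an integer $c$ with $0<c<k_1$, and that $u_2$ divides
$e(m-1-e)=c(k_1-c)u_1^2$. As $u_1$ and $u_2$ are coprime, $u_2\le k_1^2$. Hence
$m-2\le Q^{3/4}$, contrary to $m>y$.
\end{proof}

\begin{Lemma}\label{lem:local}
Let a finite group $B$ act transitively on a set of size $n\le Q$, where $n$ is
divisible by a good prime $p$. If $M$ is a subgroup of $B$ and $v$ is a point
such that $|B:M_v|$ is gapped, then $|M:M_v|$ has no large prime factor other
than $p$.
\end{Lemma}
\begin{proof}
Take a chain $B=B_0>B_1>\dots>B_h=B_v$ in which each term is maximal in the
previous one, and put $M_j=M\cap B_j$. Then $|M:M_v|$ is the product of the
indices $|M_{j-1}:M_j|$, and $|M_{j-1}:M_j|\le|B_{j-1}:B_j|$. One index
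$m=|B_{j-1}:B_j|$ is divisible by $p$, and so is ordinary, while the others are
less than $K$. We need only consider this value of $j$.

The group $B_{j-1}$ acts primitively on the $m$ cosets of $B_j$, and
$b=|M_{j-1}:M_j|$ is the size of the $M_{j-1}$-orbit $\Omega$ containing the
trivial coset. If the induced group is affine, then $m=p$ and $b$ divides
$p(p-1)$, so the result follows from (O1). Otherwise it contains $A_m$, by (O3).
Then the subgroup of $B_{j-1}$ preserving both $\Omega$ and the trivial coset
has index $m\binom{m-1}{b-1}$. This subgroup contains $M_v$, so its index is
gapped. Lemma~\ref{lem:binomial} now gives $b=1$ or $b=m$, and again the result
follows.
\end{proof}

\begin{Theorem}\label{thm:subdegrees}
Let $G$ be a finite transitive permutation group, and let $L$ be the least
common multiple of some subdegrees of $G$, each at most $Q$. Then $G$ has a
subdegree divisible by all the good primes that divide $L$. Consequently the
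degree $n$ of $G$ satisfies
$$
\log n\ \ge\ \log L-O\bigl(Q(\log\log Q)^2/\log Q\bigr).
$$
\end{Theorem}
\begin{proof}
Let $p_1,\dots,p_r$ be the distinct good primes dividing $L$, and for each $i$
choose a subdegree $d_i\le Q$ divisible by $p_i$. By transitivity, there are
points $v_0,\dots,v_r$ with
$$
|G_{v_{i-1}}:G_{v_{i-1}v_i}|=|G_{v_i}:G_{v_{i-1}v_i}|=d_i
\quad\hbox{for }1\le i\le r.
$$
Let $H_i$ be the pointwise stabiliser of $v_0,\dots,v_i$.

First we show by induction that $|H_{i-1}:H_i|=p_ik_i$ for an integer $k_i<K$.
The index $|G_{v_{i-1}}:H_{i-1}|=|G_{v_0}:H_{i-1}|=\prod_{j<i}p_jk_j$ is coprime
to $p_i$, while $d_i$ divides $|G_{v_{i-1}}:H_i|$. Hence $p_i$ divides
$|H_{i-1}:H_i|$, and this index is at most $d_i\le Q$, as required. It follows
that $H=H_r$ has the same gapped index $\prod p_ik_i$ in every $G_{v_i}$.

Next, fix $j$ with $1\le j\le r$. We pass from $G_{v_0v_r}$ down to $H$ by
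stabilising one further point at a time, in the order
$$
v_1,v_2,\dots,v_{j-1},\qquad v_{r-1},v_{r-2},\dots,v_j.
$$
Consider a step at which the current group is $M$ and the new point is $v$.
Because we work inwards from both ends, $M$ fixes a point $u$ such that
$\{u,v\}=\{v_{i-1},v_i\}$ for some $i\ne j$. The orbit of $v$ under $G_u$ has
size $d_i$, and $|G_u:M_v|$ is gapped since $H\le M_v$. By
Lemma~\ref{lem:local}, the index $|M:M_v|$ is not divisible by $p_j$. Hence
$p_j$ does not divide $|G_{v_0v_r}:H|$, and so it divides the subdegree
$|G_{v_0}:G_{v_0v_r}|$. This holds for every $j$, and proves the first
assertion.

Finally, every prime power dividing $L$ is at most $Q$. So the primes up to $y$
contribute at most $\pi(y)\log Q=O(Q/\log Q)$ to $\log L$. By
Lemma~\ref{lem:good}, the large primes that are not good contribute
$O(Q\log^2K/\log Q)$. The remaining contribution is
$\log(p_1\cdots p_r)\le\log n$.
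\end{proof}

When $L$ is small compared with $e^Q$, the following bound can be better.

\begin{Proposition}\label{prop:quasi}
The least common multiple of all the subdegrees of a transitive group $G$ of
degree $n\ge2$ is at most $n^{O(\log n)}$.
\end{Proposition}
\begin{proof}
Fix a point $v$ and a chain $G=B_0>\dots>B_h=G_v$ in which each term is maximal
in the previous one. Let $P_j$ be the primitive group induced by $B_{j-1}$ on
the cosets of $B_j$. The degrees of the $P_j$ have product $n$. For any point
$u$, put $M_j=G_u\cap B_j$, so that $|G_u:G_{uv}|=\prod_j|M_{j-1}:M_j|$. The
$j$-th factor divides the index in $P_j$ of the image of $M_j$, and this index
is at most $|G:G_{uv}|\le n^2$. It is therefore enough to show that in a
primitive group $P$ of degree $b\le n$, the subgroup indices not exceeding $n^2$
have a common multiple of size $b^{O(\log n)}$.

By Theorem~\ref{thm:groups}(c), we can take $|P|$ itself, unless
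$A_m^{\,r}\le P\le S_m\wr S_r$ with $m^r\le b$. In that case put
$k=\lceil\log_2n\rceil+2$, and note that $r!\le b^k$. If $m<4k$, then
$|P|\le m^{mr}r!\le b^{5k}$. Otherwise $n^2<4^k\le\binom mk$, so by
Theorem~\ref{thm:groups}(d), a subgroup of index at most $n^2$ contains a copy
of $A_{m-k}$ in each of the $r$ factors. Its index then divides
$r!\,(2\,m!/(m-k)!)^r$, which is at most $b^{2k+1}$.
\end{proof}

\section{Realisability with the smallest order}
\label{sec:realise}

We can now prove our main theorem, and derive its consequences.

\begin{Theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every marked partition $\Pi$
of an integer $d\ge3$, with $L=L(\Pi)$,
$$
\max\bigl\{L\,e^{-C\sqrt d\,\log\log d},\ e^{c\sqrt{\log L}}\bigr\}
\ \le\ N(\Pi)\ \le\ N_{\rm C}(\Pi)\ \le\ C\,d^4L.
$$
\end{Theorem}
\begin{proof}
Write $L=\prod p^{a_p}$. Then $a_p\le\log d/\log p$ for each $p$. The sum of
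$1/(p\log p)$ over all primes is $1.63\ldots$, and so
$$
L^+/L=\prod(1+1/p)^{a_p}\le\exp\Bigl(\sum a_p/p\Bigr)\le d^2.
$$
The upper bound now follows from Lemmas \ref{lem:line}, \ref{lem:plane} and
\ref{lem:few}, which together cover every $\Pi$.

The second lower bound follows from Proposition~\ref{prop:quasi}. For the first,
we may assume that $d$ is large. Put $Q=\sqrt d\,\log d/\log\log d$. At most
$d/Q$ parts exceed $Q$, and these contribute at most
$(d/Q)\log d=\sqrt d\,\log\log d$ to $\log L$. If $X$ has arc-type $\Pi$, then
we can apply Theorem~\ref{thm:subdegrees} to $\Aut(X)$ and the remaining parts,
and the error term there is also $O(\sqrt d\,\log\log d)$.
\end{proof}

\begin{Corollary}\label{cor:worst}
As $\Pi$ ranges over the marked partitions of $d$, the largest values of
$N(\Pi)$ and $N_{\rm C}(\Pi)$ are both $\exp((1+o(1))\sqrt{d\log d}\,)$.
\end{Corollary}
\begin{proof}
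The largest value of $L(\Pi)$ is $g(d)$, so this follows from
Theorems~\ref{thm:main} and~\ref{thm:numbers}(d).
\end{proof}

\begin{Corollary}\label{cor:bounded}
For every $k$ there is a constant $C_k$ such that $d<N_{\rm C}(\Pi)\le C_kd$
whenever $d\ge3$ and all parts of $\Pi$ are at most $k$. In particular, there
are GRRs of order $O(d)$ with every arc-type
$1+\dots+1+(1+1)+\dots+(1+1)$ of valency $d\ge3$.
\end{Corollary}
\begin{proof}
Here $L^+$ is bounded in terms of $k$, and Lemmas \ref{lem:line} and
\ref{lem:plane} cover all but finitely many of these partitions.
\end{proof}

Next we consider a typical arc-type. For standard partitions, the typical size
of $L$ was found by Erd\H{o}s and Tur\'an \cite{ET}. We obtain the analogue for
marked partitions by Fristedt's conditioning method \cite{Fristedt}.

\begin{Corollary}\label{cor:typical}
For all but a proportion $o(1)$ of the marked partitions $\Pi$ of $d$, both
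$N(\Pi)$ and $N_{\rm C}(\Pi)$ are $\exp((\kappa+o(1))\sqrt d\,)$, where
$$
\kappa=\frac2\pi\int_0^\infty
\Bigl(1-\prod_{k\ge1}(1-e^{-ku})(1-e^{-2ku})\Bigr)\,du\ \approx\ 0.863.
$$
\end{Corollary}
\begin{proof}
Put $\theta=\pi/(2\sqrt d\,)$. Choose a marked partition of arbitrary size at
random, with probability proportional to $e^{-\theta n}$ when its sum is $n$.
The multiplicities of the summands $j$ and the brackets $(j+j)$ are then
independent geometric variables, with ratios $e^{-\theta j}$ and
$e^{-2\theta j}$. Conditional on the sum being $d$, the distribution is uniform.
The normalising constant $T$ satisfies
$$
\log T=\sum_{k\ge1}\frac1k\Bigl(\frac1{e^{k\theta}-1}+\frac1{e^{2k\theta}-1}\Bigr)
\le\frac{\pi^2}{4\theta}=\frac{\pi\sqrt d}{2}.
$$
The number of marked partitions of $d$ is at least $p(d-2a)p(a)$, where $p$ is
the partition function and $a=\lfloor d/6\rfloor$. By the Hardy--Ramanujan
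formula, this is at least a constant times $e^{\pi\sqrt d}/d^2$. So the sum
equals $d$ with probability at least a constant times $d^{-2}$, and we may
ignore events of probability $o(d^{-2})$.

Let $h_1=\sqrt{d\log d}$ and $h_2=\sqrt d\,\log^2d$. The probability that some
part exceeds $h_2$ is at most $2\sum_{j>h_2}e^{-\theta j}=o(d^{-2})$. For
$h\in\{h_1,h_2\}$, let $Y_h$ be the logarithm of the least common multiple of
the parts not exceeding $h$. This depends only on the independent events `$j$ is
a part' for $j\le h$, and each of these affects it by at most $\log h$. By the
bounded differences inequality \cite{McDiarmid}, the probability that $Y_h$
differs from its mean by more than $d^{1/3}$ is at most
$2\exp(-2d^{2/3}/(h\log^2h))=o(d^{-2})$.

The mean of $Y_h$ is $\sum_n\Lambda(n)f_{\theta h}(\theta n)$, where $\Lambda$
is the von Mangoldt function and
$$
f_A(u)=1-\prod_{k\le A/u}(1-e^{-ku})(1-e^{-2ku}).
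$$
For fixed $A\le\infty$, the function $f_A$ is non-increasing and is $O(e^{-u})$.
Hence the prime number theorem gives
$\theta\sum_n\Lambda(n)f_A(\theta n)\to\int_0^\infty f_A$ as $\theta\to0$. Since
$f_A$ increases to $f_\infty$ as $A\to\infty$, and $\theta h\to\infty$, the mean
of $Y_h$ is $(\kappa+o(1))\sqrt d$.

Thus for almost all $\Pi$, both $Y_{h_1}$ and $\log L=Y_{h_2}$ are
$(\kappa+o(1))\sqrt d$. Theorem~\ref{thm:main} gives the upper bound, and
Theorem~\ref{thm:subdegrees} with $Q=h_1$ gives
$\log N(\Pi)\ge Y_{h_1}-o(\sqrt d\,)$.
\end{proof}

One might hope that $N(\Pi)$ always lies within a factor $d^{O(1)}$ of $L$. The
following shows that it does not, and indeed that $\sqrt d$ cannot be replaced
by any smaller power of $d$ in Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:sharp}
For every $\eps>0$, there are infinitely many marked partitions $\Pi$ with
$\log L\ge d^{1/2-\eps}$ and $N_{\rm C}(\Pi)\le L^{1/2+\eps}$.
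\end{Proposition}
\begin{proof}
For $b\ge2$, let $X_b$ be the lexicographic product $C_5[K_b]$, which is a
Cayley graph of order $5b$. An edge inside one of the five copies of $K_b$ lies
in $3b-2$ triangles, and every other edge lies in $2b-2$. So $X_b$ has arc-type
$n_1+n_2$, with $n_1=2b$ and $n_2=b-1$. Any two edges are linked by a chain of
triangles, and in a Cartesian product the edges of a triangle belong to one
factor, so $X_b$ is prime. By \cite{CPZ}, the arc-type of a Cartesian product of
pairwise non-isomorphic connected prime vertex-transitive graphs is the sum of
their arc-types.

Fix a small $\nu>0$, and let $Q$ be large. By Theorem~\ref{thm:numbers}(c), for
a positive proportion (depending on $\nu$) of the integers $b\le Q$, both $b$
and $b-1$ have a prime factor greater than $Q^{1-2\nu}$. Each such prime divides
at most $Q^{2\nu}$ integers up to $Q$. Hence we can greedily choose
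$k=\lfloor Q^{1-3\nu}\rfloor$ values of $b$ for which these $2k$ primes are
distinct. The Cartesian product of the corresponding graphs $X_b$ has order at
most $(5Q)^k$ and valency $d\le3kQ\le Q^2$, and its arc-type satisfies
$L\ge Q^{2k(1-2\nu)}$. The result follows when $\nu$ is small enough.
\end{proof}

We do not know whether $N(\Pi)\ge L^c$ holds for some absolute constant $c>0$.
This would follow if the exponent $O(\log n)$ in Proposition~\ref{prop:quasi}
could be replaced by a constant.

Finally, recall from \cite{CPZ} that the \emph{edge-type} of a vertex-transitive
graph is the standard partition obtained from its arc-type by merging each
bracket $(m+m)$ into a single part $2m$.

\begin{Corollary}
The bounds in Theorem~{\rm\ref{thm:main}} and Corollary~{\rm\ref{cor:worst}}
also hold for the smallest order of a vertex-transitive graph, or of a connected
Cayley graph, whose edge-type is a given standard partition of $d\ge3$.
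\end{Corollary}
\begin{proof}
An arc-type without brackets is equal to the corresponding edge-type, and this
gives the upper bound. In the other direction, merging the brackets changes the
least common multiple by a factor of at most $2$, which can be absorbed in the
constants.
\end{proof}

\end{document}
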